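\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\Ov}{{\mathcal O}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{question}[lemma]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[The discrete Bethe--Sommerfeld theorem]
{The discrete Bethe--Sommerfeld theorem by one-variable calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
 A short proof is given of Kr\"uger's theorem that a discrete
 Schr\"odinger operator on $\Z^2$ with a small potential of coprime
 periods has no spectral gaps. The eigenvalue counting function is
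 integrated in one quasimomentum, and the result is differentiated in
 the other. It suffices that one period is odd, and the permitted size
 of the potential depends on that period alone. Short proofs of
 Kr\"uger's theorems on multiple eigenvalues and on limit-periodic
 potentials are also included.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give an elementary proof of the discrete
Bethe--Sommerfeld theorem of Kr\"uger \cite[Theorem~6.1]{kr}: if $p$ and
$q$ are coprime, then the spectrum of $\Delta+V$ on $\ell^2(\Z^2)$ is an
interval for all sufficiently small real $(p,q)$-periodic $V$.
The results are as follows.
\begin{enumerate}
 \item[(i)] Theorem~\ref{thm:main} is this statement, under the weaker
  assumption that $p$ and $q$ are not both even.
 \item[(ii)] Theorem~\ref{thm:uniform} adds that, for odd $p$, the
  smallness condition does not depend on $q$.
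 \item[(iii)] Theorems~\ref{thm:sing} and~\ref{thm:lp} recover the two
  companion results \cite[Theorems~5.1 and~7.1]{kr}, on multiple
  eigenvalues and on limit-periodic potentials.
\end{enumerate}
The proof of (i) is complete at the end of Subsection~\ref{ss:main} and
uses nothing that comes later. It rests on one observation. If two
consecutive bands of $\Delta$ meet only at the energy $E$, then the
function
\[
 x\mapsto\sum_{k=0}^{p-1}
 \arccos\left(\frac E2-\cos\Big(x+\frac{2\pi k}{p}\Big)\right)
\]
is constant, where $\arccos$ is continued by constants outside $[-1,1]$.
But its derivative is unbounded if $E\neq0$, and is a sum of $p$ numbers
$\pm1$ if $E=0$.

The continuum Bethe--Sommerfeld conjecture was proved by Parnovski
\cite{pa}. For the discrete version, I know of four earlier proofs.
Kr\"uger \cite{kr} uses resultants and perturbation theory at complex
quasimomenta. Embree and Fillman \cite{ef}, who first proved (i) in this
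generality, compare eigenvalue counts at the corners of the Brillouin
zone and treat a set of exceptional energies by degenerate perturbation
theory. Han and Jitomirskaya \cite{hj} expand a degenerate eigenvalue to
second order in two directions and count the branches that move up and
down; see also \cite{fh}. Filonov and Kachkovskiy \cite[Section~2]{fk}
show that the regular part of the free Fermi surface is a connected
analytic manifold, classify its translation symmetries, and deduce that
almost all of its points give simple eigenvalues. They need a separate
count at zero energy in dimension two. The papers \cite{hj} and \cite{fk}
also cover higher dimensions, which are not considered here.

Each of these proofs has to control the points at which several Floquet
eigenvalues equal $E$. After integration these points play no role, and
what is left is the derivative of $\arccos$. The integration also removes
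$q$ from the problem, which is the reason for (ii). In the papers just
cited the constant is allowed to depend on all the periods.

Several ideas are borrowed. The reduction to overlapping free bands comes
from \cite{kr}, and its formulation through the counting function appears
in \cite{ef} and \cite{fk}. The odd sum of signs at $E=0$ is a counterpart
of the parity count in \cite{fk}. Showing that a counting function is not
constant by integrating it goes back, in the continuum, to Dahlberg and
Trubowitz \cite{dt}, who estimate its Fourier coefficients. The sources
for (iii) are named in Sections~\ref{sec:mult} and~\ref{sec:lp}.

\section{Floquet matrices and their bands}
\label{sec:bands}

This section fixes notation and recalls the standard Floquet--Bloch
decomposition. We write $\Delta u(n)=\sum_{|m-n|=1}u(m)$ for
$u\in\ell^2(\Z^2)$. For $p,q\geq1$, let $X_{p,q}$ be the space of all
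$V:\Z^2\to\R$ that are invariant under the shifts by $(p,0)$ and $(0,q)$,
with the norm $\|V\|_\infty$. Put $P=pq$ and $\B=\Z/p\Z\times\Z/q\Z$, and
expand $V\in X_{p,q}$ as
\[
 V(n)=\sum_{(k,\ell)\in\B}\widehat V(k,\ell)\,
 \E^{2\pi\I(kn_1/p+\ell n_2/q)}.
\]
Let $\hat u(x,y)=\sum_nu(n)\E^{-\I(n_1x+n_2y)}$, and collect the numbers
$\hat u(x+\frac{2\pi k}{p},y+\frac{2\pi\ell}{q})$ into a vector in
$\ell^2(\B)$. This turns $\Delta+V$ into multiplication, on the rectangle
$[0,\frac{2\pi}{p}]\times[0,\frac{2\pi}{q}]$, by the $P\times P$ matrix
\begin{equation}
 H(x,y)=D(x,y)+W.
\end{equation}
Here $W$ is convolution with $\widehat V$ on $\B$, and $D(x,y)$ is
diagonal with entries
\begin{equation}\label{eq:entries}
 2\cos\Big(x+\frac{2\pi k}{p}\Big)+2\cos\Big(y+\frac{2\pi\ell}{q}\Big),
 \qquad(k,\ell)\in\B.
\end{equation}
The characters of $\B$ are eigenvectors of $W$, and the eigenvalues are
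the values of $V$. So $W$ is self-adjoint and $\|W\|=\|V\|_\infty$.

For $(x,y)\in\R^2$, let $E_1(x,y)\leq\dots\leq E_P(x,y)$ be the
eigenvalues of $H(x,y)$. They are continuous. They have periods
$\frac{2\pi}{p}$ in $x$ and $\frac{2\pi}{q}$ in $y$, because $W$ commutes
with the shifts of $\B$. The range $[E_j^-,E_j^+]$ of $E_j$ is the $j$-th
\emph{band}. The spectrum of multiplication by a continuous self-adjoint
matrix function on a closed rectangle is the union of the spectra of its
values, so
\begin{equation}\label{eq:spec}
 \sigma(\Delta+V)=\bigcup_{j=1}^{P}[E_j^-,E_j^+].
\end{equation}

\begin{definition}
 We denote by $\Ov_{p,q}$ the set of $V\in X_{p,q}$ whose bands overlap,
 meaning that $E_j^+>E_{j+1}^-$ for $1\leq j<P$.
\end{definition}

Thus $V\in X_{p,q}$ lies outside $\Ov_{p,q}$ exactly if there are
$1\leq j<P$ and $E\in\R$ with
\begin{equation}\label{eq:sep}
 E_j(x,y)\leq E\leq E_{j+1}(x,y)\qquad\text{for all }(x,y)\in\R^2.
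\end{equation}

\begin{lemma}\label{lem:open}
 The set $\Ov_{p,q}$ is open in $X_{p,q}$, and $\sigma(\Delta+V)$ is an
 interval for every $V\in\Ov_{p,q}$.
\end{lemma}

\begin{proof}
 By the min-max principle, replacing $V$ by $\widetilde V$ moves each
 $E_j(x,y)$, and hence each $E_j^\pm$, by at most
 $\|V-\widetilde V\|_\infty$. This gives openness. If $V\in\Ov_{p,q}$,
 then $E_j^-\leq E_{j+1}^-<E_j^+$, so consecutive bands in
 \eqref{eq:spec} intersect.
\end{proof}

\section{A partially integrated density of states}
\label{sec:count}

In this section only the free matrix $D$ appears. Let $N_E(x,y)$ be the
number of entries \eqref{eq:entries} that are larger than $E$. Set
$\arccos t=0$ for $t>1$ and $\arccos t=\pi$ for $t<-1$, and define
\begin{equation}
 g_E(x)=\arccos\Big(\frac E2-\cos x\Big),\qquad
 G_E(x)=\sum_{k=0}^{p-1}g_E\Big(x+\frac{2\pi k}{p}\Big).
\end{equation}
The set of $y\in[-\pi,\pi]$ with $2\cos x+2\cos y>E$ has length $2g_E(x)$,
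and shifting $y$ by $\frac{2\pi\ell}{q}$ inside the cosine does not change
this length. Summing over $(k,\ell)$ gives
\begin{equation}\label{eq:int}
 \int_{-\pi}^{\pi}N_E(x,y)\,dy=2q\,G_E(x).
\end{equation}
From $\arccos(-t)=\pi-\arccos t$ we also get
\begin{equation}\label{eq:sym}
 G_{-E}(x)=\pi p-G_E(x+\pi).
\end{equation}

\begin{proposition}\label{prop:G}
 If $0<|E|<4$, or if $E=0$ and $p$ is odd, then $G_E$ is not constant.
\end{proposition}

\begin{proof}
 We have $g_0(x)=\pi-|x|$ on $[-\pi,\pi]$. Outside a discrete set, $G_0'$
 is therefore a sum of $p$ numbers $\pm1$, which is not zero if $p$ is
 odd.

 By \eqref{eq:sym}, it remains to treat $0<E<4$. Define $a\in(0,\pi)$ by
 $\cos a=\frac E2-1$. For $a\leq|x|\leq\pi$ we have $g_E(x)=0$. For
 $|x|<a$ we have $0<g_E(x)<\pi$ and
 \[
  g_E'(x)=-\frac{\sin x}{\sin g_E(x)}.
 \]
 So the limit of $g_E'$ from the left is $-\infty$ at $a$, and is finite
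 at every point outside $a+2\pi\Z$ (at $-a$ it is $0$). As $x\uparrow a$,
 the term $k=0$ of $G_E'(x)$ thus tends to $-\infty$, while all the other
 terms stay bounded.
\end{proof}

\section{The spectrum for small periodic potentials}

\subsection{Absence of gaps}
\label{ss:main}

We can now prove the main result. It contains \cite[Theorem~6.1]{kr},
since coprime numbers are not both even.

\begin{theorem}\label{thm:main}
 Suppose that $p,q\geq1$ are not both even. Then $0\in\Ov_{p,q}$.
 Consequently, there is $\delta>0$ such that $\sigma(\Delta+V)$ is an
 interval for all $V\in X_{p,q}$ with $\|V\|_\infty\leq\delta$.
\end{theorem}

\begin{proof}
 Exchanging the coordinates if necessary, we assume that $p$ is odd.
 Suppose that \eqref{eq:sep} holds for $V=0$. At some $(x,y)$ all the
 entries \eqref{eq:entries} lie in $(-4,4)$, so $|E|<4$. Fix any $x$.
 For all but finitely many $y\in[-\pi,\pi]$ no entry equals $E$, and then
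 $N_E(x,y)=P-j$ by \eqref{eq:sep}. Hence $G_E$ is constant by
 \eqref{eq:int}, contrary to Proposition~\ref{prop:G}. So
 $0\in\Ov_{p,q}$, and Lemma~\ref{lem:open} gives the second claim.
\end{proof}

\begin{remark}
 If $p$ and $q$ are both even, the same argument shows that
 \eqref{eq:sep} for $V=0$ forces $E=0$ and $G_0\equiv\pi(P-j)/q$. This
 determines $j$, so a small potential opens at most one gap, as was shown
 in \cite{ef}. The potential $\delta(-1)^{n_1+n_2}$ does open a gap
 \cite[Theorem~6.3]{kr}.
\end{remark}

\subsection{Uniformity in the second period}

The function $G_E$ does not involve $q$. This leads to the following
strengthening.

\begin{theorem}\label{thm:uniform}
 For every odd $p$ there is $\delta(p)>0$ such that, for all $q\geq1$ and
 all $V\in X_{p,q}$ with $\|V\|_\infty\leq\delta(p)$, the set
 $\sigma(\Delta+V)$ is an interval.
\end{theorem}

\begin{proof}
 Let $V\in X_{p,q}$ satisfy \eqref{eq:sep} and put $\eps=\|V\|_\infty$.
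 By the min-max principle, at most $P-j$ entries \eqref{eq:entries} are
 $>E+\eps$, and at least $P-j$ of them are $\geq E-\eps$. Integrating in
 $y$ as before, we find for all $x$ that
 \begin{equation}\label{eq:sandwich}
  G_{E+\eps}(x)\leq c\leq G_{E-\eps}(x),\qquad
  c=\frac{\pi(P-j)}{q}\in(0,\pi p).
 \end{equation}
 By this and \eqref{eq:sym}, both $G_{E-\eps}(\frac\pi p)$ and
 $G_{-E-\eps}(\frac\pi p)$ are positive. Since $G_\lambda(\frac\pi p)=0$
 for $\lambda\geq2+2\cos\frac\pi p$, we get
 $|E|<2+2\cos\frac\pi p+\eps$.

 If the theorem were false, Lemma~\ref{lem:open} would give a sequence of
 such potentials, with varying $q$, for which $\eps\to0$. Along a
 subsequence $c\to c_*$ and $E\to E_*$, where
 $|E_*|\leq2+2\cos\frac\pi p<4$. As $G_E(x)$ is continuous in $E$,
 \eqref{eq:sandwich} yields $G_{E_*}\equiv c_*$. This contradicts
 Proposition~\ref{prop:G}.
\end{proof}

The proof gives no value for the constant.

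\begin{question}
 How does the best $\delta(p)$ behave as $p\to\infty$?
\end{question}

\section{Multiple eigenvalues for coprime periods}
\label{sec:mult}

The result of this section contains \cite[Theorem~5.1]{kr}. We need it
only for limit-periodic potentials.

\begin{theorem}\label{thm:sing}
 Let $p,q$ be coprime, $V\in X_{p,q}$, $E\in\R$, and
 $f(x,y)=\det(H(x,y)-E)$. Then $f$ and $\nabla f$ vanish simultaneously
 at only finitely many points of $[0,2\pi)^2$. In particular, $E$ is a
 multiple eigenvalue of $H(x,y)$ at only finitely many points of this
 square.
\end{theorem}

This also follows from Liu's irreducibility theorem \cite{liu}, and a
related discriminant argument is in \cite[Section~3]{fk}. We keep
Kr\"uger's idea of using resultants. His perturbative analysis is replaced
by evaluating the determinant at infinity, in the spirit of the
compactified Fermi curves of \cite{gkt}. There the potential drops out.

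\begin{proof}
 Write $x=\xi+\eta$, $y=\xi-\eta$, $s=\E^{\I\xi}$, $t=\E^{\I\eta}$, and
 label $\B$ by $\alpha=\E^{2\pi\I k/p}$, $\beta=\E^{2\pi\I\ell/q}$. Then
 $(st)^Pf(x,y)$ equals
 \[
  Q(s,t)=\det\Big(\operatorname{diag}\big(\alpha s^2t^2+\bar\alpha
  +\beta s^2+\bar\beta t^2\big)+st\,(W-E)\Big),
 \]
 a polynomial of degree at most $2P$ in each variable. Where $f$ and
 $\nabla f$ vanish, so do $Q$, $\partial_sQ$ and $\partial_tQ$. We have
 \[
  Q(0,t)=\prod_{\alpha,\beta}(\bar\alpha+\bar\beta t^2),\qquad
  Q(s,0)=\prod_{\alpha,\beta}(\bar\alpha+\beta s^2).
 \]
 As $p$ and $q$ are coprime, the $P$ numbers $\bar\alpha\beta$ are
 distinct, and so are the $P$ numbers $\bar\alpha\bar\beta$. Each of the
 two products therefore has $2P$ simple zeros.

 Let $R(s)$ be the resultant (Sylvester determinant) of $Q(s,\cdot)$ and
 $\partial_tQ(s,\cdot)$, taken with formal degrees $2P$ and $2P-1$. It is
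 a polynomial in $s$ that vanishes whenever the two have a common zero.
 At $s=0$ they have full degree and no common zero, so $R(0)\neq0$. Hence
 only finitely many $s$ occur in solutions of $Q=\partial_tQ=0$. In the
 same way, only finitely many $t$ occur in solutions of
 $Q=\partial_sQ=0$. Since $(\E^{\I x},\E^{\I y})=(st,s/t)$, the first
 claim follows.

 If $E$ is a multiple eigenvalue, then $H(x,y)-E$ has rank at most $P-2$.
 All its cofactors vanish, so $f=0$ and $\nabla f=0$ at this point.
\end{proof}

\section{Limit-periodic potentials}
\label{sec:lp}

We end with \cite[Theorem~7.1]{kr}.

\begin{theorem}\label{thm:lp}
 For coprime $p,q$ there is a summable sequence $\delta_r>0$ with the
 following property. If $V_r\in X_{p^r,q^r}$ and
 $\|V_r\|_\infty\leq\delta_r$ for all $r\geq1$, then
 $\sigma(\Delta+\sum_{r\geq1}V_r)$ is an interval.
\end{theorem}

The plan is that of \cite{kr}: we show that overlapping survives an
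enlargement of the periods, and then proceed by induction. That band edges
give degenerate zeros of the determinant is also used in \cite{fk} and
\cite{liu}.

\begin{proposition}\label{prop:refine}
 If $p\mid p'$, $q\mid q'$, and $p',q'$ are coprime, then
 $\Ov_{p,q}\subseteq\Ov_{p',q'}$.
\end{proposition}

\begin{proof}
 Let $V\in\Ov_{p,q}$, and mark the objects belonging to the periods
 $(p',q')$ with a prime. The map
 $(k,\ell)\mapsto(kp'/p,\ell q'/q)$ identifies $\B$ with a subgroup of
 $\B'$. The function $\widehat V'$ equals $\widehat V$ on this subgroup
 and vanishes elsewhere. So $H(x,y)$ is a direct summand of $H'(x,y)$.

 Suppose that $E'_j\leq E\leq E'_{j+1}$ on $\R^2$. Then
 $(-1)^j\det(H'-E)\geq0$, so every zero of this determinant is a critical
 point. By Theorem~\ref{thm:sing}, its zero set $Z$ is countable. Hence
 $\R^2\setminus Z$ is connected and dense. On this set no $E_i$ takes the
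 value $E$, so each $E_i$ is either $<E$ throughout or $>E$ throughout.
 Both cases occur. Indeed, $E'_j<E<E'_{j+1}$ outside $Z$, so
 $\sigma(\Delta+V)$ has points on both sides of $E$. By density, there is
 thus $1\leq i<P$ with $E_i\leq E\leq E_{i+1}$ on $\R^2$. This
 contradicts $V\in\Ov_{p,q}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lp}]
 Write $\Ov_r=\Ov_{p^r,q^r}$. By Theorem~\ref{thm:main} and
 Proposition~\ref{prop:refine}, we have
 $0\in\Ov_1\subseteq\Ov_2\subseteq\cdots$. Start with $K_0=\{0\}$. Given
 a compact set $K_{r-1}\subseteq\Ov_r$, Lemma~\ref{lem:open} lets us
 choose $0<\delta_r\leq2^{-r}$ such that the compact set
 \[
  K_r=K_{r-1}+\{V\in X_{p^r,q^r}:\ \|V\|_\infty\leq\delta_r\}
 \]
 lies in $\Ov_r$, and hence in $\Ov_{r+1}$.

 For $V_r$ as in the theorem, $V_1+\dots+V_r\in K_r$, so the spectrum of
 $A_r=\Delta+V_1+\dots+V_r$ is an interval. The self-adjoint operators
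 $A_r$ converge in norm to $A=\Delta+\sum_{r\geq1}V_r$. A point in a gap
 of $\sigma(A)$ would lie in a gap of $\sigma(A_r)$ for large $r$. So
 $\sigma(A)$ is an interval.
\end{proof}

\end{document}
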